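\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\op}{{\mathrm{op}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The Koszul property by averaging a derivation]{The Koszul property in representation theory by averaging a derivation}
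\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parshall and Scott stated conditions, involving a Koszul subalgebra of a quasi-hereditary algebra $A$, under which a quotient $B=A/J$ has a strong parity property and $\gr B$ is Koszul. We give a short proof of their theorem in characteristic $0$, with no added hypothesis, and find that $B$ itself is Koszul. The grading is the eigenspace decomposition of a single derivation, obtained by averaging. In every positive characteristic the theorem is false as stated, and we construct a counterexample. Our proof works there under two further conditions. Neither can be omitted, and both hold in the original application of the theorem to algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}
A finite ideal of dominant weights, for a simple algebraic group or for a quantum enveloping algebra at a root of unity, determines a finite dimensional quasi-hereditary algebra $B$. Nothing in the construction of $B$ supplies a grading. In \cite{PS}, Parshall and Scott therefore study
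$$\gr B=\bigoplus_{n\geq0}\rad^nB/\rad^{n+1}B,$$
with the help of the Koszul grading that \cite{AJS} provides on the regular part of the restricted enveloping algebra or of the small quantum group. Their abstract setting, stated precisely in Hypothesis \ref{mainhyp}, has three parts.
\begin{itemize}
\item[(1)] $B=A/J$ is a truncation of a quasi-hereditary algebra $A$, and it has a duality and a Kazhdan--Lusztig theory.
\item[(2)] $A$ has a Koszul subalgebra $\fa$, the image of a normal Hopf subalgebra, with $(\rad\fa)A=\rad A$.
\item[(3)] Sufficiently many projective $A$-modules are projective over $\fa$.
\end{itemize}
Their main theorem \cite[Thm.~7.3]{PS} asserts that $B$ then satisfies a strong parity condition (SKL$'$). Using \cite[Thm.~2.2.1]{CPS3}, they deduce that $\gr B$ is Koszul and quasi-hereditary, with a graded Kazhdan--Lusztig theory \cite[Cor.~7.4]{PS}.

This paper gives a new proof and a correction. The outcome depends on the characteristic of the base field.
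\begin{itemize}
\item[(i)] In characteristic $0$ we prove both statements in full, and show in addition that $B\cong\gr B$ (Theorem \ref{main} and Corollary \ref{maincor}).
\item[(ii)] In every characteristic $p>0$ both statements are false (Theorem \ref{counter}). So the theorem cannot be proved over an arbitrary field.
\item[(iii)] In characteristic $p$ our proof works under two further conditions, neither of which can be omitted. They hold for the algebras of \cite[Thm.~10.6]{PS}, so we recover that result with its original bound on $p$ (Theorem \ref{groups}).
\end{itemize}

The argument of \cite{PS} extends the functor $\gr$ to extensions, grades each standard module over $\fa$ one radical layer at a time, and then chases a three-dimensional diagram of Ext-groups. We use none of these steps, nor \cite[Thm.~2.2.1]{CPS3}. Let $P$ be a projective $A$-module which is projective over $\fa$. Then $P$ is graded over $\fa$, and has a degree operator $E$. If $\rho$ is an operator which averages $\fa$-linear maps to $A$-linear maps, then
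$$\delta(f)=\rho(Ef-fE)$$
is a derivation of $\End_A(P)$. It descends to $B$, and its eigenspaces grade $B$. The differential $\partial$ of a minimal resolution of $B/\rad B$ satisfies $\delta(\partial)=\partial$, because $\fa$ is Koszul. Thus that resolution is linear.

Several ingredients come from earlier work. The comparison of minimal resolutions over $A$ and $\fa$ is the idea behind \cite[Prop.~7.7]{PS}. The parity arguments of \S3 are those of Cline, Parshall and Scott \cite{CPS1}, \cite{CPS2}, and Lemma \ref{free} is a case of an argument of Skryabin \cite{Sk}; we include proofs. Euler derivations are used to grade rigid modules by Keller, Murfet and Van den Bergh \cite{KMV}, and to study formality by Kaledin \cite{Ka} and Manetti \cite{Ma}. Weidner \cite{We} obtains modular Koszul gradings from eigenvalues which stay distinct modulo $p$. He, Van Oystaeyen and Zhang \cite{HVZ} transfer Koszulity to smash products when the Hopf action preserves the grading, a compatibility not assumed here. We have found no other proof of \cite[Thm.~7.3]{PS}, and no earlier counterexample.\footnote{More is known in the Lie-theoretic cases, by deeper methods. For quantum groups, the Koszulity of $B$ over $\mathbb C$ follows from Shan--Varagnolo--Vasserot \cite{SVV}; see \cite[\S6]{PS3}. For algebraic groups, \cite[Cor.~3.8]{PS2}, which builds on \cite{PS}, treats a forced grading on the whole regular Jantzen region, and Achar--Riche \cite{AR} construct a graded version of the principal block geometrically. We claim no priority for the existence of gradings in these cases.}

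\vskip.2in
\begin{center}{\large\bf Part I: Theory}\end{center}

Part I consists of \S\S2--6. After fixing notation in \S2, we show in \S3 that it is enough to grade $B$ so that the irreducible modules have resolutions which are linear in low degrees. The operator $\rho$ is constructed in \S4 under a condition which is easy to check. \S5 removes that condition in characteristic $0$; it is needed only because \cite{PS} allows arbitrary Hopf algebras, and neither application depends on it. The grading is constructed in \S6. No result of \cite{PS} is used in Part I.

\section{Preliminaries on gradings}
In Part I, all modules, and all algebras other than Hopf algebras and their duals, are finite dimensional over a field $K$. We write $M^*$ for the linear dual of $M$. Graded algebras are non-negatively graded. For a graded module $M$, put $M(s)_i=M_{i-s}$. Graded extension groups are denoted $\ext^n$, so that
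$$\Ext^n(M,M')=\bigoplus_s\ext^n(M,M'(s)).$$
We record their dimensions in the series
$$\Pi(M,M')=\sum_{n,s}\dim\ext^n(M,M'(s))\,t^nq^s.$$
Irreducible modules are placed in grade $0$.

A grading on $B$ is \emph{tight} if $\rad^iB=\bigoplus_{j\geq i}B_j$ for all $i$. In that case $B\cong\gr B$. Moreover, if $M$ is generated in grade $0$, then $\rad^iM=\bigoplus_{j\geq i}M_j$. A tightly graded algebra is \emph{Koszul} if $\ext^n(L,L'(s))\neq0$ implies $s=n$ for all irreducible $L,L'$. Equivalently, the $n$th term of the minimal graded projective resolution of each $L$ is generated in grade $n$.

\section{Quasi-hereditary algebras}
Let $A$ be a split quasi-hereditary algebra (QHA) with weight poset $\Lambda$, and with irreducible, standard and costandard modules $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$. Let $\Gamma$ be a non-empty ideal in $\Lambda$, and let $B=A_\Gamma=A/J$ be the largest quotient with composition factors indexed by $\Gamma$. We use two standard facts; see \cite{CPS0} and \cite[Appendix C]{DDPW}.

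First, $J^2=J$, the algebra $B$ is a QHA with poset $\Gamma$ and finite global dimension $N$, and
\begin{equation}\label{embed}
\Ext^\bullet_B(M,M')\cong\Ext^\bullet_A(M,M')\quad\text{for all $B$-modules $M,M'$.}
\end{equation}
Second, refine $\Gamma$ to a total order, and choose a primitive idempotent $e_\tau\in B$ for each $\tau\in\Gamma$. The ideals $\sum_{\sigma\geq\tau}Be_\sigma B$ filter $B$, and the sections are the bimodules
\begin{equation}\label{chain}
\Delta(\tau)\otimes_K\nabla(\tau)^*,\qquad\tau\in\Gamma.
\end{equation}
If $B$ is graded, take $e_\tau\in B_0$. The filtration is then graded, with $\Delta(\tau)$ and $\nabla(\tau)^*$ generated in grade $0$.

A \emph{duality} is a contravariant self-equivalence of $B$--mod fixing the irreducible modules up to isomorphism. It exchanges $\Delta(\lambda)$ and $\nabla(\lambda)$. Given $l:\Gamma\to\mathbb Z$, consider the following conditions, for all $\lambda,\mu\in\Gamma$ and $n,i\geq0$:
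\begin{align*}
\tag{KL}\Ext^n_B(\Delta(\lambda),L(\mu))\neq0&\implies n\equiv l(\lambda)-l(\mu)\pmod2,\\
\tag{SKL$'$}\Ext^n_B(\rad^i\Delta(\lambda),L(\mu))\neq0&\implies n\equiv l(\lambda)-l(\mu)+i\pmod2.
\end{align*}
Each is understood to include the dual condition, on $\nabla(\lambda)$ or on its quotients by the socle series. That half is automatic when there is a duality. A graded QHA has a \emph{graded Kazhdan--Lusztig theory} if (KL) holds and all the series $\Pi(\Delta(\lambda),L(\mu))$ and $\Pi(L(\mu),\nabla(\lambda))$ are polynomials in $tq$.

The following formula is the graded form of \cite[Thm.~3.5]{CPS1}. The grading may be trivial.

\begin{lem}\label{formula}
Suppose that $B$ is graded and satisfies {\rm(KL)}. Then
\begin{equation}\label{product}
\Pi(L(\lambda),L(\mu))=\sum_{\tau\in\Gamma}\Pi(L(\lambda),\nabla(\tau))\,\Pi(\Delta(\tau),L(\mu)).
\end{equation}
If $B$ also has a duality, then $\Ext_B^n(\Delta(\tau),L(\mu))$ and $\Ext_B^n(L(\mu),\nabla(\tau))$ vanish for $n>N/2$.
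\end{lem}

\begin{proof}
The grade $s$ part of $\Tor^B_n((M')^*,M)$ is dual to $\ext^n_B(M,M'(s))$. Take graded projective resolutions $X\to L(\mu)^*$ and $Y\to L(\lambda)$. By (\ref{chain}), the complex $X\otimes_BY$ has a filtration with sections
$$(X\otimes_B\Delta(\tau))\otimes_K(\nabla(\tau)^*\otimes_BY).$$
By (KL), every section has homology only in degrees congruent to $l(\lambda)-l(\mu)$ modulo $2$. So all connecting maps vanish, and (\ref{product}) follows.

Given a duality, the two groups in the last assertion vanish together. If they do not vanish, then (\ref{product}) gives $\Ext_B^{2n}(L(\mu),L(\mu))\neq0$, so $2n\leq N$.
\end{proof}

\begin{prop}\label{lowdegree}
Suppose that $B$ is tightly graded, satisfies {\rm(KL)}, and has a duality. Assume that $\ext^n_B(L(\lambda),L(\mu)(s))=0$ whenever $n\leq N/2$ and $s\neq n$. Then $B$ has a graded Kazhdan--Lusztig theory, is Koszul, and satisfies {\rm(SKL$'$)}.
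\end{prop}

\begin{proof}
The series $\Pi(L(\tau),\nabla(\tau))$ and $\Pi(\Delta(\tau),L(\tau))$ have constant term $1$. Hence (\ref{product}) gives, coefficient by coefficient,
$$\Pi(\Delta(\tau),L(\mu))\leq\Pi(L(\tau),L(\mu)),\qquad\Pi(L(\mu),\nabla(\tau))\leq\Pi(L(\mu),L(\tau)).$$
The left sides have degree at most $N/2$ in $t$, so they are polynomials in $tq$. This is the first assertion. Applying (\ref{product}) again, we get, for all $n$,
\begin{equation}\label{pure}
\ext^n_B(L(\nu)(r),L(\mu)(s))\neq0\implies s-r=n\equiv l(\nu)-l(\mu)\pmod2.
\end{equation}
In particular, $B$ is Koszul.

Put $\Delta=\Delta(\lambda)$ and $L=L(\mu)$. Since $\Delta$ is indecomposable, (\ref{pure}) for $n=1$ shows that its graded composition factors $L(\nu)(r)$ all satisfy $l(\nu)+r\equiv l(\lambda)$. Suppose that $\ext^n_B(\rad^i\Delta,L(s))\neq0$. Then (\ref{pure}), applied to the composition factors of $\rad^i\Delta$, gives $s\geq n+i$ and $l(\mu)+s\equiv l(\lambda)$. Also, one of the groups
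$$\ext_B^n(\Delta,L(s)),\qquad\ext_B^{n+1}(\Delta/\rad^i\Delta,L(s))$$
is nonzero, so either $s=n$ or $s\leq(n+1)+(i-1)$. Therefore $s=n+i$, and (SKL$'$) follows.
\end{proof}

\section{Averaging operators}
In this section and the next, $\fa$ is a subalgebra of $A$ subject to the following conditions. No grading is involved.

\begin{hyp}\label{hopfhyp}\leavevmode
\begin{itemize}
\item[(1)] $(\rad\fa)A=\rad A$.
\item[(2)] There are a Hopf algebra $U$ with surjective antipode $S$, a Hopf subalgebra $u$ whose augmentation ideal satisfies $u_+U=Uu_+$, and a surjective algebra homomorphism $U\to A$ taking $u$ onto $\fa$.
\end{itemize}
\end{hyp}

By (1), an $A$-module has the same radical series over $A$ and over $\fa$. Let $L$ denote the direct sum of the irreducible $A$-modules.

For $A$-modules $M,M'$, the algebra $A\otimes A^\op$ acts on $\Hom_K(M,M')$ by $(a\otimes b)f=afb$. This action commutes with composition, on either side, with $A$-linear maps. Call $\theta\in A\otimes A^\op$ \emph{admissible} if it fixes every $A$-linear map and takes $\fa$-linear maps to $\fa$-linear maps. Products of admissible elements are admissible. An \emph{averaging operator} is an admissible element which takes all $\fa$-linear maps to $A$-linear maps. It plays the role of the Reynolds operator of invariant theory.

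\begin{lem}\label{power}
If $\theta$ is admissible and maps $\End_\fa(L)$ into $\End_A(L)$, then a power of $\theta$ is an averaging operator.
\end{lem}

\begin{proof}
By additivity, $\theta$ makes every $\fa$-linear map between completely reducible $A$-modules $A$-linear. Let $f:M\to M'$ be $\fa$-linear, and suppose first that $M$ is projective over $A$. The composite $M\to M'\to M'/\rad M'$ factors through $M/\rad M$. Hence $\theta f$ is $A$-linear modulo $\rad M'$. By projectivity, $\theta f=g+f_1$, where $g$ is $A$-linear and $f_1:M\to\rad M'$ is $\fa$-linear. Repeating the argument with $f_1$, and so on, shows that $\theta^nf$ is $A$-linear if $\rad^nA=0$. For general $M$, compose $f$ with a projective cover of $M$.
\end{proof}

Let $\epsilon$ be the counit of $U$. For $U$-modules $M,M'$, the rule $x\cdot f=\sum x_{(1)}fS(x_{(2)})$ makes $\Hom_K(M,M')$ a $U$-module, and for composable maps
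\begin{equation}\label{compose}
x\cdot(fg)=\sum(x_{(1)}\cdot f)(x_{(2)}\cdot g).
\end{equation}
The identity $xf=\sum(x_{(1)}\cdot f)x_{(2)}$ shows that the $U$-fixed points are the $U$-linear maps, and that the $u$-fixed points are the $u$-linear maps. The latter form a $U$-submodule, because $u_+U=Uu_+$. Thus every $x\in U$ with $\epsilon(x)=1$ acts as an admissible element.

\begin{cor}\label{easy}
If the trivial $U$-module is not a composition factor of $\End_\fa(L)/\End_A(L)$, then an averaging operator exists. This applies, in particular, if $\End_\fa(L)$ is a completely reducible $U$-module.
\end{cor}

\begin{proof}
Let $I\subseteq U$ be the annihilator of the quotient. Every irreducible $U/I$-module is a composition factor of the quotient, so $I\not\subseteq\ker\epsilon$. Apply Lemma \ref{power} to an element $x\in I$ with $\epsilon(x)=1$.
\end{proof}

\section{Hopf algebras in characteristic 0}
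We now show that in characteristic $0$ an averaging operator always exists. We average first over the centralizer $C$ of $\fa$ in $A$. On what remains, $U$ acts through a reductive group. We quote two facts, valid in characteristic $0$: affine algebraic group schemes are smooth (Cartier), and those with trivial unipotent radical have completely reducible representations \cite[Chs.~3, 22]{Mi}.

The first lemma, and its proof, are adapted from Skryabin \cite[\S7]{Sk}.

\begin{lem}\label{free}
Let $M$ be an irreducible $A$-module, and let $R$ be a subalgebra of $\End_K(M)$ which is a $U$-submodule. Then $X=(M^*)^{\oplus k}$ is a free right $R$-module for some $k>0$.
\end{lem}

\begin{proof}
Choose a maximal ideal $\fm$ of $R$ for which $\dim(M^*/M^*\fm)/\dim(R/\fm)$ is largest, and write this positive number as $n/k$. By Nakayama's lemma, $X$ has $n$ generators $m_1,\dots,m_n$ over $R$. Also $\dim X/X\fm=n\dim R/\fm$.

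Let $D$ be a finite dimensional subcoalgebra of $U$. For an element $m$ of a $U$-module, let $\widehat m$ be the function $x\mapsto x\cdot m$ on $D$. Writing $*$ for convolution, (\ref{compose}) gives $\widehat{mr}=\widehat m*\widehat r$ for $m\in X$, $r\in R$. So the image of
$$\Theta:\Hom_K(D,R)^{\oplus n}\to\Hom_K(D,X),\qquad(g_i)\mapsto\sum\widehat m_i*g_i,$$
contains $\widehat m*\phi$ for all $m\in X$ and $\phi\in D^*$. These elements span the target: they arise from the functions $x\mapsto\phi(x)m$ by convolution with the representation $D\to\End_K(X)$, which has a convolution inverse. Thus $\Theta$ is surjective. By dimensions, the induced map
$$\Hom_K(D,R/\fm)^{\oplus n}\to\Hom_K(D,X/X\fm)$$
is bijective.

Suppose that $\sum m_ir_i=0$. Then $\Theta$ kills $(\widehat r_i)$, so $D\cdot r_i\subseteq\fm$. As $D$ is arbitrary, $U\cdot r_i\subseteq\fm$. Hence $M^*(U\cdot r_i)$ is a $U$-submodule of $M^*$ lying in $M^*\fm\neq M^*$. But $M^*$ is irreducible, since $S$ is surjective. Therefore $r_i=0$.
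\end{proof}

\begin{lem}\label{group}
Assume that $K$ has characteristic $0$. Let $M$ be a completely reducible $A$-module, let $R$ be the image of $\fa C$ in $\End_K(M)$, and put $F=\End_R(M)$. Then $R$ and $F$ are $U$-submodules of $\End_K(M)$. Moreover, some smooth closed subgroup $G\subseteq\Aut(F)$ has the same stable subspaces and the same fixed points in $F$ as $U$ has.
\end{lem}

\begin{proof}
There is also a right action $f\cdot x=\sum S(x_{(1)})fx_{(2)}$, and both actions are defined on $A$ as well as on $\End_K(M)$. For either one, the $u$-fixed points are the elements commuting with $\fa$. Hence $C$ and $\End_\fa(M)$ are stable under both. The identities
$$ax=\sum x_{(1)}(a\cdot x_{(2)}),\qquad xa=\sum(x_{(1)}\cdot a)x_{(2)}$$
show that the commutant of a subspace stable under one action is stable under the other. Since $M$ is completely reducible over $\fa$, the image of $\fa$ is the commutant of $\End_\fa(M)$. So this image, then $R$, and then $F$ are stable under both actions.

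Let $\phi\in U^*$ be a matrix coefficient of the left $U$-module $F$. Then $\phi(yx)=\phi(xy)=\epsilon(y)\phi(x)$ for $x\in U$, $y\in u$. Let $c(x)$ be the image in $A$ of $\sum S(x_{(1)})\phi(x_{(2)})x_{(3)}$. Directly from the definition,
$$c(yx)=\epsilon(y)c(x),\qquad c(xy)=c(x)\cdot y.$$
By the first equation, $c$ kills $u_+U=Uu_+$. By the second, $c(x)$ is then fixed by $u$, so $c(x)\in C$.

Now work in the convolution algebra $\Hom_K(U,\End_K(M))$, where the representation $w$ has inverse $w\circ S$. We have shown that $w^{-1}\phi w$ takes values in the image of $C$. It therefore commutes with each $f\in F$. Equivalently, $\phi$ commutes with $wfw^{-1}$, which is the function $x\mapsto x\cdot f$. Thus the matrix coefficients of $F$ commute with each other.

Their determinant is a grouplike element of the Hopf dual $U^\circ$, so it is invertible. We obtain a Hopf algebra map $K[GL(F)]\to U^\circ$, whose image is $K[G]$ for a closed subgroup scheme $G$ of $GL(F)$. As $K[G]\subseteq U^\circ$, subrepresentations and morphisms of $G$-modules are the same for $G$ as for $U$. In particular, $G$ preserves the multiplication of $F$, by (\ref{compose}). It is smooth by Cartier's theorem.
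\end{proof}

\begin{prop}\label{charzero}
If $K$ has characteristic $0$, then an averaging operator exists.
\end{prop}

\begin{proof}
First apply Lemma \ref{group} to an irreducible module $M$. The radical of $F$ is $G$-stable, hence $U$-stable. So $(\rad F)M$ is a proper $U$-submodule of $M$, and $\rad F=0$. By Lemma \ref{free}, $R$ is Morita equivalent to $\End_R(M^*)=F^\op$, so $R$ is semisimple. Consequently, $L$ is completely reducible over $\fa C$, and the nilpotent ideal $\fa\rad C$ of $\fa C$ kills $L$.

Now take $M=L$. The algebra $F=\End_{\fa C}(L)$ is semisimple. So $\ad$ identifies $[F,F]$ with the Lie algebra of derivations of $F$, and nilpotent derivations correspond to nilpotent elements. The Lie algebra of the unipotent radical of $G$ thereby becomes a $G$-stable Lie algebra $\fn\subseteq F$ of nilpotent operators. It commutes with the projections onto the $L(\lambda)$, since these are $G$-fixed. Thus $\fn L(\lambda)$ is a $U$-submodule of $L(\lambda)$, and it is proper by Engel's theorem. Hence $\fn=0$, and $F$ is completely reducible for $G$ and for $U$. As in Corollary \ref{easy}, some $x\in U$ with $\epsilon(x)=1$ maps $F$ into $F^U=\End_A(L)$.

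Finally, let $C_0$ be a Wedderburn complement of $C$, and let $s\in C_0\otimes C_0^\op$ be a separability idempotent. Then $s$ is admissible, and it makes every map $C_0$-linear. Since $\rad C$ kills $L$, it maps $\End_\fa(L)$ into $F$. Apply Lemma \ref{power} to the operator $f\mapsto x\cdot(sf)$.
\end{proof}

\section{Koszul structures on $B$}
Let $A$, $B=A_\Gamma=A/J$ and $N$ be as in \S3, and put $k=\max(0,N-2)$.

\begin{hyp}\label{mainhyp}\leavevmode
\begin{itemize}
\item[(1)] $\fa$ is a Koszul subalgebra of $A$ satisfying Hypothesis \ref{hopfhyp}.
\item[(2)] In the minimal $A$-projective resolution $P_\bullet\to B/\rad B$, the terms $P_0,\dots,P_k$ are projective over $\fa$.
\item[(3)] $B$ has a duality and satisfies {\rm(KL)} with respect to $l:\Gamma\to\mathbb Z$.
\end{itemize}
\end{hyp}

The hypotheses of \cite[Thm.~7.3]{PS} imply these. Indeed, \cite[Hyp.~7.1(2)]{PS} requires (2) for some resolution of each $L(\gamma)$, $\gamma\in\Gamma$, and the minimal resolution is a direct summand of any other. Also, a duality on $A$--mod restricts to $B$--mod. The further assumptions of \cite{PS}, on augmentations and Wedderburn complements, are not needed.

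\begin{prop}\label{grading}
Assume Hypothesis \ref{mainhyp}(1),(2), and suppose that an averaging operator $\rho$ exists. If $K$ has characteristic $p>0$, assume that $\rad^pB=0$. Then $B$ has a tight grading for which $\ext^n_B(L(\lambda),L(\mu)(s))=0$ whenever $n\leq k$ and $s\neq n$.
\end{prop}

\begin{proof}
Put $P=P_0\oplus\cdots\oplus P_k$. Let $e_n\in\End_A(P)$ be the projection onto $P_n$, and let $\partial\in\End_A(P)$ be the sum of the differentials $P_n\to P_{n-1}$, $1\leq n\leq k$.

Radicals over $A$ and $\fa$ agree, so $P_k\to\cdots\to P_0$ also begins the minimal $\fa$-projective resolution of the completely reducible module $B/\rad B$. Since $\fa$ is Koszul, each $P_n$ can be graded as an $\fa$-module, generated in grade $0$, so that $\partial$ raises grades by $1$. Let $E\in\End_K(P)$ be multiplication by $i$ in grade $i$. Then $[E,a]=ja$ for $a\in\fa_j$, so $[E,-]$ preserves $\End_\fa(P)$. Define
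$$\delta(f)=\rho([E,f]),\qquad f\in\End_A(P).$$
Because $\rho$ commutes with composition by $A$-linear maps, $\delta$ is a derivation of $\End_A(P)$. Clearly $\delta(e_n)=0$ and $\delta(\partial)=\partial$. If $f$ has image in $\rad^iP$, then $[E,f]-if$ has image in $\rad^{i+1}P$, as one sees on the generators in grade $0$. Applying $\rho$ gives
\begin{equation}\label{euler}
f(P)\subseteq\rad^iP\implies(\delta(f)-if)(P)\subseteq\rad^{i+1}P.
\end{equation}

Let $\pi:P\to\overline P=P/JP$ be the quotient map. Since $P$ is projective, $\End_A(P)$ maps onto $\sB=\End_B(\overline P)$, with kernel $\Hom_A(P,JP)$. We claim that $\delta$ preserves this kernel. The restriction $g$ of $\pi E$ to $JP$ is $\fa$-linear, since $\pi[E,a]=j\pi a$ vanishes on $JP$ for $a\in\fa_j$. Now $\rho(g)$ lies in $\Hom_A(JP,\overline P)$, which is zero because $J^2=J$. So, for $f\in\Hom_A(P,JP)$,
$$\pi\delta(f)=\rho(\pi Ef-\pi fE)=\rho(gf)=\rho(g)f=0.$$
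This proves the claim, and $\delta$ induces a derivation of $\sB$.

Filter $\sB$ by the ideals $\sB^i=\Hom_B(\overline P,\rad^i\overline P)$, which satisfy $\sB^i\sB^j\subseteq\sB^{i+j}$. Each $\sB^i$ is the image of $\Hom_A(P,\rad^iP)$. By (\ref{euler}), $\delta$ preserves $\sB^i$ and acts on $\sB^i/\sB^{i+1}$ as the scalar $i$. The integers $i$ with $\sB^i\neq0$ are distinct in $K$, by assumption. Hence
$$\sB^i=\sB_i\oplus\sB^{i+1},\quad\text{where }\sB_i=\{f\in\sB^i\mid\delta(f)=if\}.$$
Since $\delta$ is a derivation, $\sB=\bigoplus\sB_i$ is a graded algebra, with $e_n\in\sB_0$ and $\partial\in\sB_1$.

By (\ref{embed}), $\Tor^A_n(B,B/\rad B)^*\cong\Ext^n_B(B/\rad B,B^*)=0$ for $n>0$. So the modules $\overline P_n=P_n/JP_n$ form the minimal $B$-projective resolution of $B/\rad B$, and $\overline P_0\cong B$. The identifications $B^\op=e_0\sB e_0$ and $\overline P_n=e_n\sB e_0$ grade $B$ and its modules $\overline P_0,\dots,\overline P_k$. In each of them, the sum of the grades $\geq i$ is $\rad^i$. Thus $B$ is tightly graded, and each $\overline P_n$ is generated in grade $0$. As $\partial$ has grade $1$, the minimal graded resolution of $B/\rad B$ has $n$th term $\overline P_n(n)$ for $n\leq k$.
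\end{proof}

\begin{thm}\label{main}
Assume Hypothesis \ref{mainhyp}. If $K$ has characteristic $p>0$, assume in addition that
\begin{itemize}
\item[(a)] the trivial $U$-module is not a composition factor of $\End_\fa(L)/\End_A(L)$, where $L=\bigoplus_{\lambda\in\Lambda}L(\lambda)$; and
\item[(b)] $\rad^pB=0$.
\end{itemize}
Then $B$ satisfies {\rm(SKL$'$)} with respect to $l$. Moreover, $B$ has a Koszul grading, for which it has a graded Kazhdan--Lusztig theory.
\end{thm}

\begin{proof}
An averaging operator exists, by Proposition \ref{charzero} or Corollary \ref{easy}. So Proposition \ref{grading} gives a tight grading on $B$, with the vanishing required by Proposition \ref{lowdegree} in degrees $n\leq N-2$. For $n\leq1$ that vanishing holds for any tight grading. Every integer $n\leq N/2$ lies in one of these two ranges, so Proposition \ref{lowdegree} applies.
\end{proof}

\begin{cor}\label{maincor}
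Under the hypotheses of Theorem \ref{main}, $B\cong\gr B$. In particular, $\gr B$ is a Koszul QHA with poset $\Gamma$ and a graded Kazhdan--Lusztig theory. It has the same Kazhdan--Lusztig polynomials and the same homological dual as $B$. Its standard modules are the $\gr\Delta(\lambda)$; they are linear, and the costandard modules have the dual property.
\end{cor}

\begin{proof}
The grading is tight, and $\Delta(\lambda)$ is generated in grade $0$. So $B\cong\gr B$, and $\Delta(\lambda)$ corresponds to $\gr\Delta(\lambda)$. The rest is transported from $B$.
\end{proof}

\vskip.2in
\begin{center}{\large\bf Part II: Applications and counterexamples}\end{center}

In \S7 we return to the two families of algebras for which the theorem was designed. The pairs $(A,\fa)$ are those of \cite[\S\S8,10]{PS}, where the conditions of Hypothesis \ref{mainhyp} are checked by Lie-theoretic arguments independent of the main theorem. We quote that verification and deal with conditions (a) and (b). In \S8 we show that these conditions cannot be dropped.

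\section{Quantum enveloping algebras and simple algebraic groups}
Let $h$ be the Coxeter number of an irreducible root system, and let $\alpha_0$ be its highest short root. For a finite non-empty ideal $\Gamma$ of regular dominant weights, $U_\Gamma$ denotes the quotient of $U$ by the annihilator of all modules with composition factors indexed by $\Gamma$.

\begin{thm}\label{quantum}
Let $U$ be the Lusztig quantum enveloping algebra over $\mathbb Q(\zeta)$, where $\zeta$ has odd order $e>h$, prime to $3$ in type $G_2$. Let $\Gamma$ be a finite non-empty ideal of $e$-regular dominant weights. Then $B=U_\Gamma$ satisfies the conclusions of Theorem \ref{main}.
\end{thm}

\begin{proof}
Hypothesis \ref{mainhyp} is checked in the proof of \cite[Thm.~8.4]{PS}, with $u$ the small quantum group, and the characteristic is $0$.
\end{proof}

Here $U/u_+U$ is the enveloping algebra of a simple Lie algebra. So Weyl's theorem and Corollary \ref{easy} supply the averaging operator, without \S5. The theorem covers the regular blocks of the $q$-Schur algebras in \cite[Thm.~9.1]{PS}.

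\begin{thm}\label{groups}
Let $G$ be a simple, simply connected algebraic group over an algebraically closed field of characteristic $p\geq2h-2$, and put $U=\operatorname{Dist}(G)$. Assume the Lusztig character formula for the $p$-regular weights of the Jantzen region. Let $\Gamma$ be a non-empty ideal of $p$-regular dominant weights, each lying below a restricted weight. Let $N$ be the global dimension of $B=U_\Gamma$, and assume that $p\geq2N(h-1)-1$. Then $B$ satisfies the conclusions of Theorem \ref{main}.
\end{thm}

\begin{proof}
Let $\bd(\lambda)$ be the number of reflecting hyperplanes, for the dot action of the affine Weyl group $W_p$, which separate $\lambda$ from $0$. Let $d$ be its maximum on $\Gamma$. By the character formula,
$$\sum_n\dim\Ext^n_B(\Delta(\lambda),L(\mu))\,t^{\bd(\mu)-\bd(\lambda)-n}$$
is a Kazhdan--Lusztig polynomial in $t^2$ when $\lambda\in W_p\cdot\mu$, and is zero otherwise; see \cite{CPS1}, \cite[II.C]{Jan}. Thus (KL) holds, and
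\begin{equation}\label{bound}
\Ext^n_B(\Delta(\lambda),L(\mu))\neq0\implies n\leq\bd(\mu)-\bd(\lambda).
\end{equation}
The polynomial has constant term $1$ when $\lambda\in W_p\cdot\mu$ lies in the lowest alcove. Hence $N\geq2d$, by Lemma \ref{formula}. If $d=0$, as happens when $h=2$, then $B$ is semisimple. So assume that $d\geq1$ and $h\geq3$. Then $N\geq2$ and $p\geq8d-1\geq4d+3$.

The proof of \cite[Thm.~10.6]{PS} constructs $A=U_\Lambda$ satisfying Hypothesis \ref{mainhyp}, with $u$ the restricted enveloping algebra. It also shows that $(\lambda_1,\alpha_0^\vee)<p-h+1$ whenever $\lambda=\lambda_0+p\lambda_1\in\Lambda$ with $\lambda_0$ restricted. For $\lambda,\mu\in\Lambda$, the module $\Hom_u(L(\lambda),L(\mu))$ is zero or is the Frobenius twist of $L(\lambda_1)^*\otimes L(\mu_1)$. The composition factors $L(\tau)$ of this tensor product have $(\tau,\alpha_0^\vee)<2(p-h+1)$. But every nonzero dominant weight in $W_p\cdot0$ is $\geq(p-h+1)\alpha_0$. So no such $\tau\neq0$ is linked to $0$. The linkage principle and $H^1(G,K)=0$ now give (a).

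To obtain (b), we show by induction that $\rad^{2d+1}A_\Theta=0$ for every ideal $\Theta\subseteq\Gamma$, starting from $A_\emptyset=0$. Hypothesis \ref{mainhyp} passes from $\Gamma$ to $\Theta$, by (\ref{embed}). Let $\tau$ be maximal in $\Theta$, and put $\Theta'=\Theta\setminus\{\tau\}$. The kernel of $A_\Theta\to A_{\Theta'}$ is a direct sum of copies of $\Delta(\tau)$, and $\rad\Delta(\tau)$ is an $A_{\Theta'}$-module. So $A_\Theta$ has Loewy length at most $2(2d+1)+1\leq p$, and Theorem \ref{main} applies to it.

The standard modules of $A_\Theta$ therefore have linear resolutions. Consider the unitriangular matrix over $\mathbb Z[q]$ which expresses their graded classes in terms of the indecomposable projective modules. By (\ref{bound}), its $(\lambda,\mu)$ entry has degree at most $\bd(\mu)-\bd(\lambda)$. The inverse matrix obeys the same bound. By (\ref{chain}), the entries of the inverse are the graded dimensions of the spaces $\nabla(\mu)^*e_\lambda$. So $\nabla(\mu)^*$ lies in grades $\leq d$. The same is true of $\Delta(\mu)$, which has the same Loewy length by duality. By (\ref{chain}) again, $A_\Theta$ lies in grades $\leq2d$. This completes the induction, and the case $\Theta=\Gamma$ gives the theorem.
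\end{proof}

\section{Counterexamples in positive characteristic}
Let $K$ be any field of characteristic $p>0$. Paths are composed from left to right, and a letter which labels several arrows also denotes their sum. Let $D$ be the algebra with vertices $0,\dots,4$, arrows $x:i\to i+1$ and $x^*:i+1\to i$, and relations
$$x^*x=0,\qquad x^4=0,\qquad(x^*)^4=0.$$
It has a basis of paths $x^ae_j(x^*)^b$ with $0\leq a,b\leq\min(j,3)$.

\begin{lem}\label{D}
The algebra $D$ is a QHA for the order $0<\cdots<4$. It has a duality and satisfies {\rm(KL)} for $l(i)=i$. It does not satisfy {\rm(SKL$'$)}, and $\gr D$ is not Koszul.
\end{lem}

\begin{proof}
The exchange of $x$ and $x^*$ gives a duality. Put $P(i)=De_i$. Its standard quotient $\Delta(i)$ has basis $x^ae_i$, $a\leq\min(i,3)$. Filtering the basis of $P(i)$ by $j$ gives a standard filtration, so $D$ is a QHA. Right multiplication by $x^*$ and by $(x^*)^3$ gives minimal resolutions
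\begin{gather*}
0\to P(i+1)\to P(i)\to\Delta(i)\to0\qquad(1\leq i\leq3),\\
0\to P(4)\to P(1)\to P(0)\to\Delta(0)\to0.
\end{gather*}
Since also $\Delta(4)=P(4)$, condition (KL) holds.

The modules $\Delta(4)$ and $\Delta(2)$ are uniserial, with composition factors $4,3,2,1$ and $2,1,0$ from the top. So $\Delta(2)$ is a non-split extension of $\rad^2\Delta(4)$ by $L(0)$, contrary to (SKL$'$). Finally, $\gr D\cong D$ has a minimal relation of degree $4$.
\end{proof}

We next realize $D$ as a truncation. Put
$$R=\begin{cases}K[x,y]/(y^2-x^4)&\text{if }p=2,\\
K[x]\langle y_1,y_2\rangle/(y_1y_2-y_2y_1-x^4)&\text{if }p>2,\end{cases}$$
with $x$ central. Below, $y$ stands for any generator other than $x$, and $Y$ is the span of these generators. Grade $R$ by giving $x$ weight $1$ and $Y$ weight $2$. The monomials $x^ay^b$ with $b\leq1$, or the monomials $x^ay_1^by_2^c$, form a basis. From this basis one reads off that
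\begin{equation}\label{inj}
\text{multiplication }R_j\otimes Y\to R_{j+2}\text{ is injective for }j\leq2.
\end{equation}
Also, $R/(Y)=K[x]/(x^4)$, and the relations preserve the parity of the number of $y$'s.

Let $\fc(R)$ be the algebra with vertices $0,\dots,4$, arrows $x:i\to i+1$ and $y:i\to i+2$, and reversed arrows $x^*,y^*$. The unstarred arrows satisfy the relations of $R$, the starred arrows satisfy the opposite relations, and a starred arrow followed by an unstarred one is zero. This is a dual extension in the sense of Xi \cite{Xi}. As a vector space, it is the tensor product of its unstarred and starred subalgebras over the span of the vertices.

Let $V=(\mathbb Z/2)^2$, with basis $\alpha,\beta$. Let $A'$ be the covering of $\fc(R)$ with vertices $(i,v)$, $v\in V$, in which $x$ and $x^*$ preserve $v$, each $y$ adds $\alpha$, and each $y^*$ adds $\beta$. The relations are unchanged. Sending vertices and arrows to the sums of their lifts embeds $\fc(R)$ in $A'$. If $K^V\subseteq A'$ is the algebra of functions of $v$, then multiplication $\fc(R)\otimes K^V\to A'$ is bijective.

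Order the vertices totally: first those with $v=0$, by increasing $i$, and then the others, again by increasing $i$. The set $\Gamma$ of vertices $(i,0)$ is an ideal, and $A'_\Gamma=D$.

\begin{lem}\label{cover}
The algebra $A'$ is a split QHA for this order.
\end{lem}

\begin{proof}
Fix a vertex $w=(i,v)$, with idempotent $e$. Let $Q$ be the quotient of $A'$ by the ideal generated by all larger vertices. We show that $eQe=Ke$ and that multiplication $Qe\otimes_K eQ\to Q$ is injective. Then $QeQ$ is a heredity ideal, as required.

From the presentation, $Q=Q^+\otimes_TQ^-$, where $Q^+$ and $Q^-$ are the unstarred and starred subalgebras and $T$ is the span of the vertices. An unstarred arrow starting at $w$ survives in $Q$ only if it is a $y$ and $v=\alpha$. Likewise, a starred arrow ending at $w$ survives only if $v=\beta$. The two cases are symmetric, so assume that $v\neq\beta$. Then $Qe=Q^+e$, whence $eQe=Ke$. It remains to show that $Q^+e\otimes eQ^+\to Q^+$ is injective, since we may then tensor with $Q^-$ over $T$.

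This is clear if $eQ^+=Ke$. Otherwise $v=\alpha$ and $i\leq2$. Then $eQ^+=Ke\oplus eY$, because $ex=0$, $eyx=exy=0$, and a product of two $y$'s from $w$ ends at a larger vertex. No unstarred path ending at $(i+2,0)$ meets a vertex $(j,v')>w$. For then $v'\neq0$ and $j\geq i$, so the rest of the path would be a single $y$, forcing $(j,v')=w$. The same follows for unstarred paths ending at $w$. Thus passing to $Q$ imposes no new relations on either set of paths. The map $Q^+e\otimes eY\to Q^+$ is therefore the direct sum of the maps (\ref{inj}) for $j\leq i$.
\end{proof}

\begin{thm}\label{counter}
Over every field of positive characteristic, there are algebras $\fa\subseteq A$ and $B=A_\Gamma$ which satisfy all the hypotheses of \cite[Thm.~7.3]{PS}, while $B$ fails {\rm(SKL$'$)} and $\gr B$ is not Koszul. The Hopf algebra $U$ can be taken finite dimensional and cocommutative.
\end{thm}

\begin{proof}
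We take $A=A'\otimes W$, for a full matrix algebra $W$. By Lemmas \ref{D} and \ref{cover}, it suffices to construct $\fa$, $u$ and $U$.

If $p=2$, put $W=K$, $z=y+x^2$ and $z^*=y^*+(x^*)^2$. Then $z^2=y^2+x^4=0$. Put $R'=K[x,z]/(z^2)$.

If $p>2$, put $W=M_p(K)\otimes M_p(K)^\op$. Regard $M_p(K)$ as $\End_K(K[t]/(t^p))$. It is generated by $\xi_1=t$ and $\xi_2=d/dt$, which satisfy $[\xi_1,\xi_2]=-1$. Let $\sigma\in M_p(K)$ be the substitution $t\mapsto-t$. Denote the copies of these elements in $M_p(K)^\op$ by stars. Put
$$z_j=y_j+x^2\xi_j,\qquad z_j^*=y_j^*+(x^*)^2\xi_j^*.$$
Then $[z_1,z_2]=x^4-x^4=0$. Put $R'=K[x,z_1,z_2]$.

In either case, define $\fc(R')$ like $\fc(R)$, with arrows $z$ in place of $y$. The elements just defined give a homomorphism $\fc(R')\to A$. Multiplication
$$\fc(R')\otimes K^V\otimes W\to A$$
is bijective: it takes a basis monomial in the $x$'s and $z$'s to the corresponding monomial in the $x$'s and $y$'s, plus terms with fewer $y$'s. So the image $\fa$ is isomorphic to $\fc(R')$, and $A$ is free as a left $\fa$-module. In particular, all projective $A$-modules are projective over $\fa$. Also $(\rad\fa)A\subseteq\rad A$, with equality by dimension.

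Give each arrow of $\fc(R')$ grade $1$. The relations are then quadratic. Take their leading terms to be $zx$, then $z^2$ or $z_2z_1$, the starred analogues of these, and the products of a starred and an unstarred arrow. The paths avoiding these terms are exactly the basis monomials, so the relations form a Gr\"obner basis. A quotient of a path algebra with a quadratic Gr\"obner basis is Koszul \cite{GH}. Thus $\fa$ is Koszul.

The set $\fg=\{a\in A\mid[a,\fa]\subseteq\fa\}$ is a restricted Lie algebra, with restricted ideal $\fa$. If $p=2$, then $\fg$ contains the two coordinate functions $V\to\mathbb F_2\subseteq K$, which generate $K^V$. In this case let $H$ be the trivial group. If $p>2$, then $\fg$ contains the $\xi_j$ and $\xi_j^*$. Let $\chi,\chi^*\in K^V$ be the sign characters of $V$ with kernels $\langle\beta\rangle$ and $\langle\alpha\rangle$, and let $H$ be the four-group generated by $\chi\sigma$ and $\chi^*\sigma^*$. Conjugation by $H$ changes the generators of $\fa$ only by signs, so it preserves $\fa$ and $\fg$. In both cases, $\fg$ and $H$ generate $A$. Let $U$ be the smash product of the restricted enveloping algebra of $\fg$ with $KH$, and let $u$ be the restricted enveloping algebra of $\fa$. Then $u$ is a normal Hopf subalgebra of $U$, and the surjection $U\to A$ takes $u$ onto $\fa$.

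Finally, \cite{PS} asks that $\fa$ be a normal augmented subalgebra of $A$, with $\fa_0$ inside a Wedderburn complement. The span of the vertices, tensored with $W$, is such a complement. To obtain augmentations, replace $(A,\fa)$ by $(K\times A,K\times\fa)$, map $U$ to the new factor by $\epsilon$, and make the new weight maximal. The maps from $U$ and $u$ remain surjective, since the primitive element $1_A\in\fa\subseteq u$ goes to $(0,1)$. Now $\fa_+A=A\fa_+$, and $B$ and the other hypotheses are unaffected.
\end{proof}

\begin{rems}
(a) For $p=2$ the irreducible $A$-modules above are one-dimensional, so condition (a) of Theorem \ref{main} holds. For $p\geq7$ condition (b) holds, since $\rad^7D=0$. Thus neither condition can be omitted from the theorem. We do not claim that the exponent in (b) is best possible.

(b) The case $p=2$ locates the gap in \cite{PS}. On $\Delta(4)$ the element $z$ acts as $x^2\neq0$. So the annihilator of $\Delta(4)$ in $\fa$ is not homogeneous, and $\Delta(4)$ has no $\fa$-grading, contrary to \cite[Thm.~6.4]{PS}. The proof of \cite[Lemma~6.3]{PS} uses Propositions 3.1 and 3.2 of that paper with a single identification $\omega$ of the head of a syzygy module $\Omega$ with its associated graded module. The first proposition needs $\omega$ to be $A$-linear, and the second needs it to be $\fa$-graded. Take $\Omega$ to be the syzygy of $\Delta(4)/\rad^2\Delta(4)$. The $A$-stable lines in $\Omega/\rad\Omega$ are spanned by $y$ and by $x^2$, while the homogeneous lines are spanned by $y+x^2$ and by $x^2$. So no $\omega$ has both properties.

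(c) Our proof never grades a standard module over $\fa$. We make no claim about \cite[Thms.~8.7, 10.8, 10.9]{PS}, which are deduced there from Theorem 6.4 rather than from the main theorem.
\end{rems}

\end{document}
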